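\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\vp}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lead}{le}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
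\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cluster points of jumping numbers]{Cluster points of jumping numbers of general plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Seo described the cluster points of jumping numbers of toric plurisubharmonic functions in dimension $2$, and Seo treated toric functions in higher dimension. We remove the toric hypothesis in every dimension: cluster points are characterized by asymptotes of Newton convex bodies on formal birational models. As an application, we show that in dimension $3$ the set of cluster points is either empty or unbounded with bounded gaps, which answers a question of Kim and Seo in that dimension. Unlike in the toric case, this set need not contain an infinite arithmetic progression.
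\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\vp\not\equiv-\infty$ be a plurisubharmonic (psh) function near $0\in\CC^n$. Its multiplier ideals $\JJ(t\vp)_0$ decrease as $t$ grows, and the values of $t$ where they drop are the jumping numbers of $\vp$. For algebraic singularities, studied by Ein, Lazarsfeld, Smith and Varolin \cite{ELSV}, these numbers form a discrete set. In general they can accumulate, as in \cite[Example 5.10]{ELSV} and \cite{GL}. We write $T(\vp)$ for the set of their cluster points.

Kim and Seo \cite[Theorem 5.7]{KS} determined $T(\vp)$ for toric $\vp$ in dimension $2$, and Seo \cite{Se} extended the description to toric $\vp$ in any dimension. The answer is that $c\in T(\vp)$ exactly when the Newton convex body of $c\vp$ has an integral \emph{asymptote}. This is an affine subspace, obtained by setting some coordinates equal to positive integers, which is disjoint from the body but at distance zero from it. Both proofs use that the multiplier ideals are monomial.

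A general psh function has no log resolution, so there is no evident reason why a single coordinate system should detect infinitely many of its jumps. Our main result says that one always does.

\begin{theorem}[see Theorem~\ref{main} for the precise statement]\label{intro1}
Let $\vp$ be any psh germ at $0\in\CC^n$. Then $c\in T(\vp)$ if and only if there are a power series $f$, a regular birational model $\pi:Y\to\Spec\CC[[x]]$, coordinates $z_1,\dots,z_n$ at a point of $Y$, and positive integers $\al_1,\dots,\al_r$ with $1\le r<n$, such that:
\begin{enumerate}
\item[(a)] $\pi^*(f\,dx)=z_1^{\al_1-1}\cdots z_r^{\al_r-1}f'\,dz$, where $f'$ does not vanish identically on $F=\{z_1=\dots=z_r=0\}$;
\item[(b)] $f\in\JJ(t\vp)$ at the generic point of $\pi(F)$ for all $t<c$;
\item[(c)] $\{p_1=\al_1,\dots,p_r=\al_r\}$ is an asymptote of the Newton convex body of $c\,\pi^*\vp$ in the coordinates $z$.
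\end{enumerate}
\end{theorem}

Here $\pi(F)$ has positive dimension, so (b) is a condition in a local ring of dimension less than $n$. Formal models cannot be avoided: already for $n=3$, the set $\pi(F)$ may have to be a divergent curve (Example~\ref{divergent}).

Kim and Seo also raised the following question.

\begin{question}[{\cite[Question 1.1]{KS}}]\label{question}
If $T(\vp)$ is nonempty, must it be infinite, or even unbounded?
\end{question}

They answered it for toric $\vp$ by showing that every positive integer multiple of a cluster point is a cluster point \cite[Corollary 5.4]{KS}. In dimension $3$ this stronger property fails for general $\vp$, but the answer is still positive.

\begin{theorem}[see Theorem~\ref{recurrence} and Corollary~\ref{bohr}]\label{intro2}
Let $n\le3$ and $c\in T(\vp)$. Then the positive integers $k$ with $kc\in T(\vp)$ form an infinite set with bounded gaps. For $n=3$ there are psh functions for which $T(\vp)$ is nonempty and contains no infinite arithmetic progression.
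\end{theorem}

The first assertion holds in any dimension when $\pi(F)$ has codimension at most $2$. We do not settle Question~\ref{question} for $n\ge4$. Remark~\ref{open} shows that it contains a nonvanishing problem on projective space.

We use the valuative approach of \cite{BFJ} and \cite{JM}. For $n\ge4$, the ``only if'' part of Theorem~\ref{intro1} relies on the Jonsson--Musta\c{t}\u{a} conjecture, proved in the recent preprint \cite{BG}. For $n\le3$ the case proved in \cite{JM} is enough. That conjecture concerns a single real valuation, whereas a cluster point leads to a valuation of higher rank. We monomialize it one rank at a time, lifting blow-ups as in \cite{NS}. The passage from one rank to the next rests on Proposition~\ref{key}, whose proof uses differentiation in the manner of Roth's lemma.

Section 2 collects preliminaries, and Section 3 proves Proposition~\ref{key}. Section 4 contains the proof of Theorem~\ref{intro1}. The two parts of Theorem~\ref{intro2} are proved in Sections 5 and 6.

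\section{Multiplier ideals and Newton convex bodies}

\subsection{Valuations and multiplier ideals}

We follow \cite{JM} for valuations, log discrepancies $A$ and multiplier ideals on regular excellent $\QQ$-schemes. In this setting, log resolutions can be obtained by blow-ups with regular centers \cite{Te}. Multiplier ideals commute with regular morphisms and satisfy the restriction theorem \cite[\S1 and Appendix]{JM}. The relative Kawamata--Viehweg vanishing theorem, and hence Nadel vanishing, holds for projective morphisms \cite{Mu}.

\begin{theorem}[{\cite[Theorem 1.7]{BG}; \cite{JM} when $\dim F\le2$}]\label{JM}
Let $F$ be a separated, regular, connected, excellent $\QQ$-scheme. Let $\fa_\bullet$ be a graded sequence of ideals and $\fc\neq0$ an ideal on $F$. If
$$\inf_v\frac{A_F(v)+v(\fc)}{v(\fa_\bullet)}$$
is positive and finite, then every real valuation attaining it is quasi-monomial.
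\end{theorem}

The infimum does not change if only divisorial valuations are used \cite[\S2 and Corollary 6.9]{JM}.

Let $R=\CC[[x_1,\dots,x_n]]$, with maximal ideal $\fm$, and let $X=\Spec R$. Put $\fb_t=\JJ(t\vp)_0R$. By faithful flatness, these ideals jump at the jumping numbers of $\vp$. We have
\begin{equation}\label{approx}
\fb_{k+l}\subset\fb_k\fb_l,\qquad \fb_t\subset\JJ(\fb_k^{t/k}),\qquad \JJ(\fb_k^{t/k})\subset\fb_{t'}\ \ (t'<t,\ k\gg0).
\end{equation}
The first inclusion is subadditivity \cite{DEL}. The second follows from Demailly's inequality $\vp\le\frac1k\log|\fb_k|+O(1)$ \cite{D}, where $|\fb_k|$ is formed with convergent generators. For the third, assume $\vp\le0$ and $k(1-t'/t)\ge t'$. Then $e^{-2t'\vp}\le|\fb_k|^{-2t/k}+|\fb_k|^2e^{-2k\vp}$, and the last term is integrable.

For a real valuation $w$ centered on a scheme over $X$, put
$$u(w)=\sup_k\frac{w(\fb_k)}k=\lim_k\frac{w(\fb_k)}k .$$
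On divisorial valuations centered at $\fm$, this is the generic Lelong number $w(\vp)$ of \cite{BFJ}.

\subsection{Charts and Newton convex bodies}

A \emph{model} is a regular scheme $Y$, projective and birational over $X$. We write $J_Y$ for a local equation of $K_{Y/X}$. A \emph{chart} is a regular system of parameters $z_1,\dots,z_n$ at a closed point $y$ of a model. Its ring is $S=\widehat\OO_{Y,y}=\CC[[z]]$. We set
$$I_t(S)=\bigcap_{k\ge1,\ t'<t}\JJ\big((\fb_kS)^{t'/k}\big)=\{h\in S: A_S(w)+w(h)\ge t\,u(w)\text{ for all }w\}.$$
It is enough to test divisorial $w$ centered at the closed point, as one sees on a log resolution for each $k$. Write $I_t=I_t(R)$. By \eqref{approx} and change of variables,
$$I_t=\bigcap_{t'<t}\fb_{t'},\qquad J_YI_t\subset I_t(S),\qquad 0\le u(w)-\frac{w(\fb_k)}k\le\frac{A_X(w)}k .$$

Let $N(\fa)$ denote the Newton polyhedron of an ideal $\fa\subset S$. The \emph{Newton convex body} of $\vp$ in the chart is
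$$P=\bigcap_{k\ge1}\frac1kN(\fb_kS).$$
For toric $\vp$ and the standard chart, this is the body $P(\vp)$ of \cite{KS}. Testing with monomial valuations gives
\begin{equation}\label{newton}
z^\gamma\text{ occurs in an element of }I_t(S)\ \Longrightarrow\ \gamma+\one\in tP,
\end{equation}
where $\one=(1,\dots,1)$. In particular $P\neq\emptyset$.

\subsection{Limits of multiplier ideals}

By the ascending chain condition, jumping numbers accumulate only from below. Thus $c\in T(\vp)$ if and only if $\fb_t\ne I_c$ for all $t<c$.

\begin{lemma}\label{localize}
We have $c\in T(\vp)$ if and only if there are a prime $\fq\subset R$ and $f\in R$ such that $f\in\fb_tR_\fq$ for all $t<c$ and $f\notin I_cR_\fq$. Such a prime is different from $\fm$.
\end{lemma}

\begin{proof}
The ``if'' part and the last assertion are clear. Let $c\in T(\vp)$. As $t\uparrow c$, the supports of the nonzero modules $\fb_t/I_c$ stabilize. Let $\fq$ be a generic point of the limit. The modules $(\fb_t/I_c)_\fq$ are then nonzero of finite length, so they stabilize too. Let $f$ represent a nonzero element of the limit.
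\end{proof}

Recall Chevalley's lemma. If $M_j$ are decreasing submodules of a finite module $M$ over a complete Noetherian local ring with maximal ideal $\mathfrak n$, then for each $N$ we have $M_j\subset\bigcap_iM_i+\mathfrak n^NM$ for $j\gg0$.

\begin{lemma}\label{coherent}
On each model $Y$ there are a line bundle $M$ and coherent ideals $\II_m$, $m\ge1$, such that:
\begin{enumerate}
\item $M\otimes\II_m$ is globally generated for every $m$;
\item $A_Y(w)+w(\II_m)\ge m\,u(w)$ for every $w$;
\item $\II_mS=I_m(S)$ for every chart on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be very ample and $M=\OO_Y(K_{Y/X})\otimes H^{n+1}$. Choose $t_j<m$ increasing to $m$. The ideals $\JJ_j=\JJ((\fb_{j!}\OO_Y)^{t_j/j!})$ decrease. Each $M\otimes\JJ_j$ is globally generated, by Nadel vanishing and Castelnuovo--Mumford regularity. Let $M\otimes\II_m$ be the subsheaf generated by $\bigcap_j\Gamma(Y,M\otimes\JJ_j)$. Chevalley's lemma in $\Gamma(Y,M)$ gives $\II_m\subset\JJ_j\subset\II_m+\fm^N\OO_Y$ for each $N$ and $j\gg0$. This implies (2), and it implies (3) by Krull's intersection theorem.
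\end{proof}

\section{Leading coefficients of multiplier ideals}

In this section we prove a partial converse of \eqref{newton}.

Let $z_1,\dots,z_r$ be part of a regular system of parameters of a regular local ring $B$. Let $\fp=(z_1,\dots,z_r)$, and let $\prec$ be a monomial order on $\ZZ^r$. Every nonzero $h\in B$ is a finite sum
\begin{equation}\label{expansion}
h=h_0z^\gamma+\sum_{\gamma'\succ\gamma}h_{\gamma'}z^{\gamma'},\qquad h_0\notin\fp .
\end{equation}
Indeed, one expands $h$ in the generators of the smallest monomial ideal containing it. We call $\lead(h)=\gamma$ the \emph{leading exponent} of $h$, and the class $\bar h\in B/\fp$ of $h_0$ its \emph{leading coefficient}. Both are preserved by localization at $\fp$ and by completion.

A \emph{block order} is obtained by dividing the coordinates into consecutive blocks and choosing for each block $b$ a vector $v_b$ with positive, $\QQ$-linearly independent entries. One declares $\gamma\succ0$ if $v_b\cdot\gamma_b>0$ for the first block with $\gamma_b\ne0$.

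The first lemma is the usual semicontinuity under degeneration to an initial term.

\begin{lemma}\label{degenerate}
Let $z^p$ be the least monomial of $0\neq H\in S=\CC[[z]]$ for some monomial order. If $\lambda>0$, $\gamma\in\NN^n$ and $\gamma_i+1>\lambda p_i$ for all $i$, then $z^\gamma$ occurs in an element of $\JJ(H^\lambda)$.
\end{lemma}

\begin{proof}
Choose a positive integral weight $\sigma$ for which the initial form of $H$ is a constant times $z^p$. Put $\tilde H=\tau^{-\sigma\cdot p}H(\tau^\sigma z)$ in the regular excellent ring $\CC[\tau][[z]]$. The restriction theorem gives $\tilde h\in\JJ(\tilde H^\lambda)$ with $\tilde h|_{\tau=0}=z^\gamma$. The coefficient of $z^\gamma$ in $\tilde h$ is nonzero at some $\tau_0\ne0$. In $\CC[\tau^{\pm1}][[z]]$, the substitution $z\mapsto\tau^{-\sigma}z$ turns $\tilde H$ into a unit times $H$, whose multiplier ideal is extended from $S$. Hence $\tilde h(\tau_0^{-\sigma}z,\tau_0)\in\JJ(H^\lambda)$.
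\end{proof}

\begin{proposition}\label{key}
Fix a chart, an integer $0\le r\le n$ and a block order on $\ZZ^r$. Let $\al\in\ZZ^r_{>0}$ and $\beta\in\ZZ_{>0}^{n-r}$ satisfy $(\al,\beta)\in P$. Assume that
\begin{equation}\label{lower}
\lead(h)\succeq m\al-\one\qquad\text{for all integers }m\ge1\text{ and all }0\ne h\in I_m(S).
\end{equation}
Let $\fc_m\subset\CC[[z_{r+1},\dots,z_n]]$ be the ideal of coefficients of $z^{m\al-\one}$ in elements of $I_m(S)$. Then $\fc_m\ne0$, and there is a constant $C$ with $m\beta+C\one\in N(\fc_m)$ for all $m$.
\end{proposition}

\begin{proof}
We use induction on the number of blocks. For $r=0$, use $J_Y\fb_m\subset I_m(S)$ and the definition of $P$.

For $r>0$, write the variables as $(z',y,t)$, where $y=(y_1,\dots,y_d)$ is the last block. Let $v$ be its weight vector and write $\al=(\al',a)$. Condition \eqref{lower} also holds for $\al'$. By induction, for each $k$ there are finitely many $H_l\in I_k(S)$, monomials $z'^{k\al'-\one}y^{p_l}t^{q_l}$ occurring in $H_l$, and rational $\lambda_l>0$ with sum $1$, such that
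\begin{equation}\label{barycenter}
\sum_l\lambda_l(p_l,q_l)\le k(a,\beta)+O(1)
\end{equation}
in each coordinate. By \eqref{lower}, every monomial $z'^{k\al'-\one}y^pt^q$ of $H_l$ satisfies $v\cdot p\ge kv\cdot a-v\cdot\one$. Put
$$K_k=\{p\in\NN^d:|v\cdot p-kv\cdot a|\le\sqrt k\}.$$
The indices with $p_l\notin K_k$ then have total weight $O(k^{-1/2})$. We discard them. Now \eqref{barycenter} still holds and $\sum\lambda_l=1-o(1)$.

We claim that there are polynomials $Q_l$ of degree $o(k)$, uniformly in $l$, which vanish on $K_k\setminus\{p_l\}$ but not at $p_l$. Fix $\eta>0$. By Dirichlet's theorem, there are arbitrarily long integral vectors within distance $\eta$ of the line $\RR v$. They span $\RR^d$, because $v$ lies in no rational hyperplane. Choose linearly independent ones $e_1,\dots,e_d$. For large $k$ and $p,p'\in K_k$ we have $|e_i\cdot(p-p')|\le C'\eta k$, with $C'$ independent of $\eta$. So we can take
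$$Q_l(p)=\prod_{i=1}^d\ \prod_{j\in\ZZ,\ 0<|j|\le C'\eta k}\big(e_i\cdot(p-p_l)-j\big).$$
Since $\eta$ is arbitrary, the claim follows.

Put $H_l'=Q_l(y_1\partial_{y_1},\dots,y_d\partial_{y_d})H_l$. For a divisorial valuation $w=\ord_G$ centered at the closed point, and any $H\in S$, we have
$$w(\partial H/\partial z_i)\ge w(H)-A_S(w).$$
Indeed, $dH\wedge\bigwedge_{j\ne i}dz_j$ has order at least $w(H)-1$ along $G$, while $dz$ has order $A_S(w)-1$. Hence, uniformly in $w$ and $l$,
\begin{equation}\label{cheap}
w(H_l')\ge k\,u(w)-o(k)A_S(w).
\end{equation}

Fix $m$, a weight $\tau\in\RR_{>0}^{n-r}$ and $0<\ep<1/2$. Order monomials first by the block order, then by $\tau$, then lexicographically. The least monomial of $H'_l$ is $z'^{k\al'-\one}y^{p_l}t^{q_l'}$ with $\tau\cdot q_l'\le\tau\cdot q_l$. Apply Lemma~\ref{degenerate} to $\prod_l(H_l')^{(m-\ep)\lambda_l/k}$, after clearing the denominators of the $\lambda_l$. By \eqref{barycenter}, for large $k$ its multiplier ideal has an element containing a monomial
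\begin{equation}\label{monomial}
z'^{m\al'-\one}y^{ma-\one}t^q\qquad\text{with}\qquad\tau\cdot q\le\tau\cdot(m\beta+\one).
\end{equation}
By \eqref{cheap}, this multiplier ideal lies in $I_{m-2\ep}(S)$ for large $k$.

There are only finitely many monomials \eqref{monomial}, and $\bigcap_\ep I_{m-2\ep}(S)=I_m(S)$. By Chevalley's lemma, one of them occurs in an element of $I_m(S)$. As $\tau$ is arbitrary, $m\beta+\one\in N(\fc_m)$.
\end{proof}

\section{Cluster points of jumping numbers}

We now state Theorem~\ref{intro1} precisely.

\begin{theorem}\label{main}
Let $\vp$ be a psh germ at $0\in\CC^n$ and let $c>0$. Then $c\in T(\vp)$ if and only if there are $f\in R$, a chart $z$ at a point $y\in Y$, an integer $1\le r<n$ and $\al\in\ZZ_{>0}^r$ such that, with $\fp=(z_1,\dots,z_r)$ and $\fq=\fp\cap R$:
\begin{enumerate}
\item[(a)] $fJ_Y=z^{\al-\one}f'$ with $f'\in\OO_{Y,y}\setminus\fp$;
\item[(b)] $f\in\fb_tR_\fq$ for all $t<c$;
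\item[(c)] $L=\{\al\}\times\RR^{n-r}$ does not meet $cP$.
\end{enumerate}
For such data, $\fq\ne\fm$ and $L$ has distance zero from $cP$.
\end{theorem}

\begin{proof}
Assume (a), (b) and (c), allowing any $0\le r\le n$ for the moment. For $g\in R\setminus\fq$, the series $fgJ_Y$ contains a monomial $z^\gamma$ with $\gamma+\one\in L$. By \eqref{newton} and (c), $fg\notin I_c$. So $f\notin I_cR_\fq$, and Lemma~\ref{localize} gives $c\in T(\vp)$ and $\fq\ne\fm$. In particular $r<n$, and $r\ge1$ since $P\ne\emptyset$. The same argument and (b) show that $L$ meets $tP$ for all $t<c$. Hence its distance from $cP$ is zero.

Conversely, let $c\in T(\vp)$. Rescale $\vp$ so that $c=1$, and take $f$ and a prime $\fq_0$ from Lemma~\ref{localize}. Condition (b) holds whenever $\fq\subset\fq_0$. So it suffices to derive a contradiction from the following assumption:
\begin{enumerate}
\item[(H)] $L$ meets $P$ for every chart, $r$ and $\al$ satisfying (a) and $\fp\cap R\subset\fq_0$.
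\end{enumerate}

For each $g\in R\setminus\fq_0$ we have $fg\notin I_1$. Choose a divisorial valuation $w_g$, centered at $\fm$, with $A_X(w_g)+w_g(fg)<u(w_g)$. Fix an ultrafilter on $R\setminus\fq_0$ which contains the set of multiples of each element. We drop the index: statements about $w$ are meant for almost all indices, and limits, $O$ and $o$ are taken along the ultrafilter. For each fixed $g\notin\fq_0$,
\begin{equation}\label{violate}
A_X(w)+w(f)+w(g)<u(w).
\end{equation}
The rational functions $h$ with $w(h)\ge0$ form a valuation ring dominating $R$. Its center on a model will be called \emph{the center}.

A \emph{stage of rank $r$} consists of a model $Y$ with center $\xi$, part $z_1,\dots,z_r$ of a regular system of parameters of $B=\OO_{Y,\xi}$, and a block order on $\ZZ^r$, with the following properties. Here $\fp=(z_1,\dots,z_r)$ and $\rho=A_Y(w)-\sum_iw(z_i)\ge0$.
\begin{enumerate}
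\item[(i)] $\fp\cap R\subset\fq_0$.
\item[(ii)] $fJ_Y=z^{\al-\one}f'$ with $\al\in\ZZ^r_{>0}$ and $f'\in B\setminus\fp$.
\item[(iii)] $\gamma\cdot w(z)>C\rho$ for every $\gamma\succ0$ and every constant $C$.
\end{enumerate}
The model $X$ gives a stage of rank $0$. We will construct from any stage one of larger rank. This is a contradiction, since $r\le n$.

\medskip\noindent\emph{Step 1: lifting blow-ups.}
Let $F=\Spec B/\fp$. Let $F'\to F$ be a sequence of blow-ups with regular, nowhere dense centers; divisors are allowed as centers. Blowing up the same centers in $\Spec B$ gives $Y'\to\Spec B$. This map is an isomorphism over $\fp$, and $F'$ is the strict transform of $F$. Extend $Y'$ to a model dominating $Y$, by extending the ideal blown up and resolving singularities.

Locally, $F'$ is cut out by $z_i'=z_i/a$ for a function $a$ with $a|_{F'}\neq0$. Moreover $K_{Y'/Y}$ has an equation $a^r\delta$, where $\delta|_{F'}$ is an equation of $K_{F'/F}$. Indeed, a blow-up of $(z,t_1,\dots,t_d)$ with exceptional equation $e$ multiplies $a$ by $e$ and $\delta$ by $e^{d-1}$. Thus, with $|\al|=\sum\al_i$,
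\begin{equation}\label{transform}
fJ_{Y'}=z'^{\al-\one}a^{|\al|}\delta f',\qquad A_{Y'}(w)-\sum_iw(z_i')=\rho-w(\delta).
\end{equation}
If $(z',t_1,\dots,t_d)$ is part of a regular system of parameters at the center $\xi'$ on $Y'$, it follows that
\begin{equation}\label{small}
w(\delta)+\sum_jw(t_j)\le\rho .
\end{equation}

We claim that $\xi'\in F'$ and $w(a)=O(\rho)$. Argue by induction on the number of blow-ups. When $(z',t_1,\dots,t_d)$ is blown up, \eqref{small} and (iii) give $w(t_j)\le\rho<w(z_i')$. So the exceptional equation at the new center is one of the $t_j$, and the claim follows.

Let $h\in B\setminus\fp$, and let $F'$ be a log resolution of $h|_F$. At $\xi'$, $h$ is a unit times a monomial in such parameters $t_j$, modulo $(z')$. Hence $w(h)=O(\rho)$. By (iii), every nonzero $h\in B_\fp$, written as in \eqref{expansion}, therefore satisfies
\begin{equation}\label{value}
w(h)=\lead(h)\cdot w(z)+w(h_0),\qquad w(h_0)=O(\rho).
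\end{equation}

We need one more observation. Suppose that $(z',t_1,\dots,t_d)$ is part of a regular system of parameters at a point of $F'$, and that $t_j$ defines a regular divisor $G_j\subset F'$. Suppose also that $a^{|\al|}\delta f'$ is congruent modulo $(z')$ to a monomial in $t$ times a function outside $(z',t)$. Blowing up $G_j$ leaves $F'$ and $\delta$ unchanged, divides $z'$ by $t_j$, and multiplies $a$ by $t_j$. After enough such blow-ups,
\begin{equation}\label{clean}
fJ_{Y'}=z'^{\al-\one}t^{\al'-\one}f''\qquad\text{with }\al'\in\ZZ^d_{>0},\quad f''\notin(z',t).
\end{equation}

\medskip\noindent\emph{Step 2: a lower bound for leading exponents.}
Let $\II_m$ be given by Lemma~\ref{coherent} on a model extending $Y'$, and let $0\ne h\in(\II_m)_{\xi'}$. Then $A_Y(w)+w(h)\ge A_{Y'}(w)+w(h)\ge m\,u(w)$. By (ii), $A_X(w)+w(f)=\al\cdot w(z)+\rho+w(f')$. So \eqref{violate} and \eqref{value} give
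\begin{equation}\label{basic}
(\lead(h)+\one-m\al)\cdot w(z)+w(h_0)+\rho>m\big(\rho+w(f')+w(g)\big)
\end{equation}
for each $g\notin\fq_0$. By (iii), $\lead(h)\succeq m\al-\one$.

This bound passes to the stalk of $\II_m$ at $\fp$. Hence \eqref{lower} holds in every chart of this model whose first $r$ coordinates are local equations $z_i/a$ of the closure of $F'$.

\medskip\noindent\emph{Step 3: functions attaining the bound.}
At a general closed point of the closure of $\xi$, the $z_i$ are part of a chart satisfying (a). By (H), Step 2 and Proposition~\ref{key}, there is $h\in(\II_m)_\xi$ with $\lead(h)=m\al-\one$. For $m=1$, \eqref{basic} gives $w(g)<C\rho$, with $C$ independent of $g$. Applying this to the powers of $g$, we get
\begin{equation}\label{base}
\rho>0,\qquad w(g)=o(\rho)\quad\text{for all }g\in R\setminus\fq_0.
\end{equation}

For a unit $h$ of $B_\fp$, put $v(\bar h)=\lim w(h)/\rho$. By \eqref{value} and (iii), this is a well-defined real valuation centered on $F$. Its center $\eta$, viewed as a prime of $B$, satisfies $\eta\cap R\subset\fq_0$ by \eqref{base}. Its center on each $F'$ specializes to $\xi'$. Taking the supremum of \eqref{small} over log resolutions gives
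\begin{equation}\label{Aone}
A_F(v)\le1.
\end{equation}
Put $\lambda=1+v(\bar f')$. Any $h$ as in Step 2 with $\lead(h)=m\al-\one$ satisfies
\begin{equation}\label{large}
v(\bar h)\ge m\lambda-1
\end{equation}
by \eqref{basic}. The case $m=2$ shows that $v$ is nontrivial.

Now let $G$ be any prime divisor over $\Spec\OO_{F,\eta}$. We claim that there are $h_m\in B$ satisfying \eqref{large} and
\begin{equation}\label{test}
\ord_G\bar h_m\le m\big(A_F(\ord_G)+\ord_G\bar f'\big)+O(1)\qquad(m\to\infty).
\end{equation}
Realize $G$ as a regular divisor on some $F'$, and choose a point of $G$ over $\xi$. Arrange \eqref{clean} there, with $d=1$ and $t$ an equation of $G$. By \eqref{transform},
$$\al'=|\al|\ord_G\bar a+A_F(\ord_G)+\ord_G\bar f'.$$
At a general closed specialization $y$ of this point, $(z',t)$ is part of a chart, and $(z',t)\cap R\subset\eta\cap R\subset\fq_0$. By (H), the body $P$ of this chart contains a point $(\al,\al',\beta')$ with positive integral coordinates.

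Apply Proposition~\ref{key} with $\beta=(\al',\beta')$. Write $M=\OO(D)$ in Lemma~\ref{coherent}, with $D$ avoiding $y$, and view sections as rational functions. By global generation, $M\otimes\II_m$ has a global section $s_m$ with $\lead(s_m)=m\al-\one$, whose leading coefficient with respect to $z'$ has order at most $m\al'+O(1)$ along $G$.

The divisor $D$ avoids $\fp$, over which $Y'\to\Spec B$ is an isomorphism. So there is $b\in B\setminus\fp$ with $\dv b\ge D$ on $Y'$. Then $h_m=bs_m$ is a section of $\II_m$ on all of $Y'$. It lies in $B$ and satisfies \eqref{large}. Passing from $z'$ to $z$ divides its leading coefficient by $\bar a^{\,m|\al|-r}$. This proves \eqref{test}.

\medskip\noindent\emph{Step 4: the next stage.}
Let $\fa_k=\{h\in\OO_{F,\eta}:v(h)\ge k\}$, so that $v(\fa_\bullet)=1$. By \eqref{large}, \eqref{test} and \eqref{Aone},
$$\lambda\le\inf_G\frac{A_F(\ord_G)+\ord_G\bar f'}{\ord_G(\fa_\bullet)}\le A_F(v)+v(\bar f')\le\lambda .$$
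Thus $A_F(v)=1$, and $v$ is quasi-monomial by Theorem~\ref{JM}.

Choose a log resolution $F'$ of $\bar f'$ on which $v$ is monomial in parameters $t_1,\dots,t_d$, with positive $\QQ$-linearly independent weights \cite[\S\S3--4]{JM}. Here $d\ge1$, and the $t_j$ define components of the normal crossing divisor. Lift the $t_j$ to $\OO_{Y',\xi'}$ and arrange \eqref{clean}. Append $t$ to $z'$ as a new last block, with weights $v(t_j)$.

Property (i) holds since $\eta\cap R\subset\fq_0$, and (ii) is \eqref{clean}. By \eqref{transform}, the new value of $\rho$ is
$$\rho-w(\delta)-\sum_jw(t_j)=\big(1-A_F(v)+o(1)\big)\rho=o(\rho).$$
Finally $w(z_i')=w(z_i)+O(\rho)$ and $w(t_j)=(v(t_j)+o(1))\rho$, so (iii) holds as well. This is a stage of rank $r+d$.
\end{proof}

\begin{remark}
If $\vp$ is toric, then $\fq$ and $f$ in Lemma~\ref{localize} can be chosen monomial, and the standard chart suffices. This recovers the descriptions of $T(\vp)$ in \cite{KS} and \cite{Se}. We do not use the further assertion of \cite{Se} that $T(\vp)$ is discrete. It fails for $P=\{\sum1/p_i\le1\}\subset\RR_{>0}^3$, where all the numbers $ab/(a+b)$ with $a,b\in\ZZ_{>0}$ are cluster points.
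\end{remark}

\begin{example}\label{divergent}
Let $\sigma\in x_3\CC[[x_3]]$ be divergent, and let $\sigma_k$ be its truncation modulo $x_3^k$. For rapidly decreasing $\ep_k>0$, put
$$\vp=\log\sum_{k\ge1}\ep_k|x_1|^{1+1/k}\big(|x_2-\sigma_k|+|x_3|^k\big)^2 .$$
Use the chart $z=(x_1,x_2-\sigma,x_3)$. Lelong numbers converge along increasing sequences (compare the appendix of \cite{KS}). So for divisorial $w$ centered at $\fm$,
$$u(w)=\inf_k\big((1+1/k)w(z_1)+2\min\{w(z_2),kw(z_3)\}\big).$$
Since $A_X(w)\ge\sum w(z_i)$, each $\fb_t$ with $t<1$ contains a power of $z_3$. The weights $(2N,1,1/N)$ give $u\ge2N+2$, so the line $p_1=p_2=1$ misses $P$. Thus Theorem~\ref{main} applies with $f=1$, and $1\in T(\vp)$.

The formula for $u$ also gives $z_1,z_2\in I_1$. For $c=1$, any prime $\fq$ in Theorem~\ref{main} contains $I_1$ and is not maximal. It is therefore the ideal of the divergent curve $x_1=x_2-\sigma(x_3)=0$.
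\end{example}

\section{Cluster points of jumping numbers in dimension $3$}

The hypothesis of the next theorem is automatic when $n\le3$, since $\fq\ne\fm$.

\begin{theorem}\label{recurrence}
Let $c\in T(\vp)$, and suppose that the prime $\fq$ in Theorem~\ref{main} has height at most $2$. Then $\{k\in\ZZ_{>0}:kc\in T(\vp)\}$ is infinite and has bounded gaps. If $\fq$ has height $1$, this set is all of $\ZZ_{>0}$.
\end{theorem}

\subsection{Residues on surfaces}

Let $\tilde R=\kappa[[x_1,x_2]]$, with $\kappa$ algebraically closed of characteristic $0$. Let $W\to\Spec\tilde R$ be a composition of point blow-ups. An $\RR$-divisor $D$ on $W$ is \emph{antinef} if $D\cdot C\le0$ for every exceptional curve $C$. For $h\in\tilde R$ put $\omega_h=h\,dx_1\wedge dx_2$. For a prime divisor $C$ put
$$\ell_C(h)=1+\ord_C\omega_h=A(\ord_C)+\ord_Ch .$$

\begin{lemma}\label{extend}
Let $D$ be effective and antinef with simple normal crossing support. Let $E$ be a component with coefficient $d\in\ZZ_{>0}$, and let $g$ be a rational function with $\ord_Eg=d$. Put $\Delta=(D-\dv g)|_E$. If $\sigma\neq0$ is a rational $1$-form on $E$ with $\dv\sigma\ge\lfloor\Delta\rfloor$, then there is $h\in\tilde R$ with $\Res_E(\omega_h/g)=\sigma$ and $\ell_C(h)\ge\ord_CD$ for all divisors $C$ over $W$.
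\end{lemma}

\begin{proof}
We have $H^1(W,K_W-\lfloor D\rfloor)=0$ by Kawamata--Viehweg vanishing. So the section defined by $\sigma$ extends to a section of $K_W+E-\lfloor D\rfloor$. This section is a regular form $\omega_h$ with $\dv\omega_h+D_{\rm red}\ge D$, and $(W,D_{\rm red})$ is log canonical.
\end{proof}

Let $E\subset W$ be a prime divisor, exceptional or not, and let $a\in\ZZ_{>0}$. Denote by $D^0$ the divisor obtained by adding to $aE$ a combination of the exceptional curves $C\ne E$, in such a way that $D^0\cdot C=0$ for all of them. It is effective, antinef and compatible with pull-back.

\begin{lemma}\label{strict}
Let $0\neq f\in\tilde R$. Suppose that $E$, $\dv f$ and the exceptional curves together have simple normal crossings. If $\ell_E(f)=a$ and $\ell_C(f)\ge\ord_CD^0$ for all $C\subset W$, then this inequality is strict for every $C\ne E$ meeting $E$.
\end{lemma}

\begin{proof}
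Suppose that equality holds for $C$. Then $C$ is exceptional, since $\ell_C(f)\ge1$. Let $\Gamma\supset C$ be a connected component of the union of the exceptional curves other than $E$. It meets $E$ only at $p=C\cap E$.

We claim that $D^0=\dv g$ near $\Gamma$ for some rational function $g$. If $E$ is not exceptional, take the $a$-th power of an equation of its image. Otherwise, for each exceptional curve $C_i$, let $g_i\in\tilde R$ define the image of a germ transverse to $C_i$ at a general point. The intersection form is unimodular, so the vectors $b_i=(\ord_Eg_i,\ord_Cg_i)$ generate $\ZZ^2$.

If $C_i\not\subset\Gamma$, then $\dv g_i$ is a multiple of $D^0$ near $\Gamma$, by negative definiteness. So these $b_i$ lie on one line. The same argument on the other side of $p$ shows that the remaining $b_i$ lie on a second line. Hence the $b_i$ of the first kind generate all integral points of their line, including $(a,\ell_C(f))$. A Laurent monomial in the corresponding $g_i$ proves the claim.

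Near $\Gamma$, the form $\omega_f/g$ has at most simple poles, all along $\Gamma\cup E$. Its double residue at $p$ is nonzero. Apply the residue theorem to its residue on each component of $\Gamma$, and add the results. The contributions of the nodes of $\Gamma$ cancel, so the double residue at $p$ is zero. This is a contradiction.
\end{proof}

\subsection{Recurrence of cluster points}

\begin{proof}[Proof of Theorem~\ref{recurrence}]
Rescale so that $c=1$. The dimension inequality gives $r\le\operatorname{ht}\fq\le2$. Let $Q\subset\RR^r$ be the projection of $P$. It is convex, stable under addition of $\RR^r_{\ge0}$, and does not contain $\al$. So there is a \emph{supporting weight}, that is, a nonzero $s\in\RR^r_{\ge0}$ with $s\cdot p\ge s\cdot\al$ for all $p\in Q$.

Let $v_s$ be the monomial valuation at $\fp$ with weights $s$. By (a) and (b), $u(v_s)\le s\cdot\al$ for all $s\ge0$. Equality holds exactly for the supporting weights. One direction follows from the definition of $P$, and the other from \eqref{newton} applied to $J_Y\fb_j$ as $j\to\infty$.

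In each case below we choose a monomial order such that every point of $kQ\cap\ZZ^r$ is $\succ k\al$. By \eqref{newton}, each nonzero $h\in I_k$ then has $\lead(hJ_Y)+\one\succ k\al$. Hence $k\in T(\vp)$ provided that, for every $t<k$, some $h\in\fb_tR_\fq$ satisfies
\begin{equation}\label{goal}
\lead(hJ_Y)+\one\preceq k\al .
\end{equation}

If $\fq$ has height $1$, then $R_\fq=\OO_{Y,\fp}$ and $u(\ord_\fp)=\al$. We can take $h=z_1^{k\al-1}$ for every $k$.

Suppose that $\fq$ has height $2$. Complete $R_\fq$ and extend its residue field to an algebraic closure $\kappa$. This gives a regular faithfully flat map $R_\fq\to\tilde R$. On the base change of $Y$, choose a point over $\fp$ at which $z_1,\dots,z_r$ form a regular system of parameters. Leading exponents are unchanged, and $\ell_C(f)\ge u(\ord_C)$ for every divisor $C$ over $\tilde R$. The least leading exponent in an ideal is attained on any set of generators. So by \eqref{approx} it suffices to find, for every small $\ep>0$ and arbitrarily large $j$, an element $h\in\tilde R$ satisfying \eqref{goal} and
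\begin{equation}\label{goal2}
\ell_C(h)\ge\frac{k-\ep}j\ord_C\fb_j\qquad\text{for all }C.
\end{equation}

\medskip\noindent\emph{Case 1: there is a rational supporting weight $s$.}
Take $s$ primitive integral. Write $v_s=\ord_E$ and $a=s\cdot\al=\ell_E(f)=u(\ord_E)$. If $r=1$, put $\zeta=z_1$.

If $r=2$, the line $s\cdot p=s\cdot\al$ meets $Q$ on at most one side of $\al$. So we can complete $s$ to a basis of $\ZZ^2$ by some $s'\in\NN^2$ in such a way that $Q\succ\al$ for the lexicographic order given by $(s,s')$. (If $s$ is a coordinate vector, $s'$ is the other one.) The cone spanned by $s,s'$ defines a point $p_0\in E$ and a monomial equation $\zeta$ of $E$ at $p_0$.

Let $m_p$ be the order at $p\in E$ of $\Res_E(\omega_f/\zeta^a)$. Condition \eqref{goal} holds if $\ell_E(h)=ka$ and, when $r=2$,
\begin{equation}\label{goal3}
1+\ord_{p_0}\Res_E(\omega_h/\zeta^{ka})\le k(m_{p_0}+1).
\end{equation}

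Choose a tower of log resolutions $W_j$ of $f$ and $\fb_{j!}$, with normal crossing divisors $\Sigma_j$ containing $E$ and the total transform of $\Sigma_{j-1}$. Put
$$D_j=\sum_{C\subset\Sigma_j}u(\ord_C)\,C .$$
This divisor is antinef, being the limit of the antinef divisors $\frac1l\sum_{C\subset\Sigma_j}\ord_C(\fb_l)C$. It dominates the divisor of $\fb_{j!}$ divided by $j!$. By the negativity lemma, $D^0\le D_j\le D_{j+1}$ after pull-back.

The divisors $(D_j-a\dv\zeta)|_E$ therefore increase. Their coefficients at $p$ are at most $m_p+1$, because $\ell_C(f)\ge u(\ord_C)$. Let $\sum\tau_p\,p$ be their limit, and write $(D^0-a\dv\zeta)|_E=\sum\tau_p^0\,p$. Using Lemma~\ref{strict} for the last inequality, we have
$$\tau_p^0\le\tau_p\le m_p+1,\qquad\tau_p^0<m_p+1 .$$
Put $n_p(k)=\lceil k\tau_p\rceil-1$ if $\tau_p>\tau_p^0$, and $n_p(k)=\lfloor k\tau_p\rfloor$ otherwise. Then
\begin{equation}\label{np}
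n_p(k)+1\le k(m_p+1).
\end{equation}

Apply Lemma~\ref{extend} with $D=(k-\ep)D_j+\ep D^0$ and $g=\zeta^{ka}$. Here $\lfloor\Delta_p\rfloor\le n_p(k)$ for all $p$. So we obtain \eqref{goal2}, with $j!$ in place of $j$, and \eqref{goal3}, as soon as there is a form $\sigma\neq0$ with $\ord_p\sigma\ge n_p(k)$ for all $p$ and with equality at $p_0$.

If $E$ is not exceptional, then $p_0$ is its only closed point, and such a form exists for every $k$.

If $E$ is exceptional, then $E\cong\PP^1_\kappa$, and we need $\sum_pn_p(k)\le-2$. This holds for $k=1$, by \eqref{np} and $\sum m_p=-2$. Since $D_j\cdot E\le0$, the series $\sum\tau_p$ converges absolutely to a number $d_0\le0$. Put $\theta_p(k)=k\tau_p-n_p(k)\ge0$. Then
$$\sum_pn_p(k)=kd_0-\sum_p\theta_p(k),$$
where the sum on the left is finite. Choose a finite set $\Pi$ with $d_0-\sum_{p\in\Pi}\theta_p(1)<-1$.

Suppose that $(k-1)\tau_p$ is close enough to an integer for all $p\in\Pi$. Then $\theta_p(k)$ is close to $\theta_p(1)$ for these $p$; if $\tau_p\in\ZZ$, the two are equal. So the integer $\sum n_p(k)$ is less than $-1$, as required. These $k$ are return times of a rotation of a torus, so they form an infinite set with bounded gaps. The set does not depend on $\ep$ or $j$.

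\medskip\noindent\emph{Case 2: there is no rational supporting weight.}
Then $r=2$. By convexity, the supporting weights form a single irrational ray $\RR_{>0}s$. Order $\ZZ^2$ by $s$. We show that every $k$ works.

Take a log resolution $W$ of $\fb_j$ and $z_1z_2$ dominating our model. Let $D'$ be $1/j$ times the divisor of $\fb_j$, plus a very small general exceptional $\RR$-divisor whose negative is ample. Thus $D'$ is a positive combination of divisors of ideals.

As $j\to\infty$, the ratio $v_{s'}(D')/(s'\cdot\al)$ converges uniformly in $s'\in\RR^2_{\ge0}\setminus\{0\}$ to $u(v_{s'})/(s'\cdot\al)$. The limit has maximum $1$, attained only on the ray of $s$. By genericity, for large $j$ the ratio attains its maximum $\mu_j$ on a single ray, that of a toric exceptional curve $E\subset W$. Let $e$ be its primitive vector. Then $\mu_j\to1$ and the direction of $e$ tends to that of $s$. In particular $\|e\|\to\infty$.

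Put $D=kD'/\mu_j$ and $g=z^{k\al}$, and let $\Delta$ be as in Lemma~\ref{extend}. At the two toric points $p_\pm\in E$, its coefficients $\Delta_\pm$ are negative. Elsewhere they are nonnegative, since $D$ is a positive combination of divisors of ideals and $g$ is a monomial. Also $\deg\Delta\le0$.

Let $e_\pm$ be the primitive vectors of the toric neighbors of $E$. Let $q_\pm\in\RR^2_{\ge0}$ be the gradient of $s'\mapsto v_{s'}(D)$ on the cone spanned by $e$ and $e_\pm$. Since $e\cdot q_\pm=k\,e\cdot\al$ and $s$ has positive entries, $q_\pm$ stays bounded. Since $(e,e_\pm)$ is a basis of $\ZZ^2$,
$$|\Delta_\pm|=|e_\pm\cdot(q_\pm-k\al)|=\|q_\pm-k\al\|/\|e\|\longrightarrow0 .$$
So $\lfloor\Delta\rfloor=-p_+-p_-$ for large $j$. Apply Lemma~\ref{extend} to the torus-invariant $1$-form on $E$. We obtain $h$ satisfying \eqref{goal2}, such that the $e$-initial form of $hJ_Y$ is a nonzero constant times $z^{k\al-\one}$. This gives \eqref{goal}.
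\end{proof}

\section{Periodicity of cluster points fails}

We now show that the arithmetic condition in Case 1 really occurs. Let $d\ge2$, and let $\psi\not\equiv-\infty$ be psh on $\CC^d$ with $\psi(\lambda x)=\psi(x)+\log|\lambda|$. It defines a singular metric on $\OO_{\PP^{d-1}}(1)$, with multiplier ideals $\JJ(t\psi)\subset\OO_{\PP^{d-1}}$. Put
$$V_k(t)=H^0\big(\PP^{d-1},\OO(k-d)\otimes\JJ(t\psi)\big).$$

\begin{proposition}\label{cone}
The function $\vp(x,y)=\psi(x)-2\sqrt{\log|x|\,\log|y|}$ is psh near the origin of $\CC^d\times\CC$, and
$$T(\vp)=\{k\in\ZZ_{>0}:V_k(t)\ne0\text{ for all }t<k\}.$$
\end{proposition}

\begin{proof}
The function $-\sqrt{ab}$ is convex and increasing for $a,b<0$, so $\vp$ is psh. By invariance under rotation of $x$ and of $y$, the ideal $\JJ(t\vp)_0$ is generated by functions $h(x)y^{b-1}$, with $h$ homogeneous of some degree $k-d$ and $b\ge1$.

Put $\xi=-\log|x|$ and $\eta=-\log|y|$. Up to a constant, the weighted integral of such a function is
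$$\int_{|x|=1}|h|^2e^{-2t\psi}\ \cdot\iint_{\xi,\eta>C}e^{-2(k-t)\xi-2b\eta+4t\sqrt{\xi\eta}}\,d\xi\,d\eta .$$
The first factor is finite exactly when $h\in V_k(t)$. The second is finite exactly when $t<\gamma_{k,b}$, where $\gamma_{k,b}$ is the positive root of $\gamma^2=(k-\gamma)b$.

For $t$ in a bounded interval, the sheaves $\JJ(t\psi)$ are generated by forms of one fixed degree, by Nadel vanishing and regularity. So only finitely many of them are distinct. Next, $\gamma_{k,b}\le N$ implies $k\le N+N^2$, and $\gamma_{k,b}$ increases strictly to $k$ as $b\to\infty$. Hence only integers can be cluster points, and $k$ is one exactly when $V_k(t)\ne0$ for all $t<k$.
\end{proof}

\begin{corollary}\label{bohr}
Let $a_1,a_2,a_3>0$ be $\QQ$-linearly independent with sum $1$. Near $0\in\CC^2\times\CC$, let
$$\vp=a_1\log|x_1|+a_2\log|x_2|+a_3\log|x_1+x_2|-2\sqrt{\log|x|\,\log|y|}.$$
Then $T(\vp)$ consists of the positive integers $k$ for which the fractional parts satisfy $\{ka_1\}+\{ka_2\}>1$. It is nonempty and contains no infinite arithmetic progression.
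\end{corollary}

\begin{proof}
For $t$ slightly less than $k$, $V_k(t)$ consists of the binary forms of degree $k-2$ vanishing to order at least $\lfloor ka_i\rfloor$ at the three given points. It is nonzero if and only if $\sum\{ka_i\}=2$, which is the stated condition. By Weyl's theorem, this condition holds with density $1/2$ in every arithmetic progression of positive integers.
\end{proof}

In particular, $T(\vp)$ has no period in the sense of \cite[\S4]{KS}, and each of its elements has an integer multiple which is not a cluster point. This completes the proof of Theorem~\ref{intro2}.

\begin{remark}\label{open}
By Proposition~\ref{cone}, a positive answer to Question~\ref{question} in dimension $d+1$ would imply the following: if $\bigcap_{t<k}V_k(t)\ne0$ for one $k$, then the same holds for infinitely many $k$. We do not know this for $d\ge3$. With $V_k(k)$ in place of the intersection, it asks whether the Bergman space of the balanced domain $\{\psi<0\}$ is zero or infinite-dimensional. For $d=2$ that was proved by Pflug and Zwonek \cite{PZ}. Counts of fractional parts like the one in Case 1 appear in that context in \cite{Ju}.
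\end{remark}

\begin{thebibliography}{ELSV}

\bibitem[BG+]{BG} S. Bao, Q. Guan, Z. Mi, X. Sun, Z. Yuan and X. Zhou, \emph{Zhou valuations, asymptotic jumping numbers and quasi-monomiality}, arXiv:2612.49227.

\bibitem[BFJ]{BFJ} S. Boucksom, C. Favre and M. Jonsson, \emph{Valuations and plurisubharmonic singularities}, Publ. RIMS 44 (2008), 449--494.

\bibitem[D]{D} J.-P. Demailly, \emph{Analytic methods in algebraic geometry}, Higher Education Press, Beijing, 2010.

\bibitem[DEL]{DEL} J.-P. Demailly, L. Ein and R. Lazarsfeld, \emph{A subadditivity property of multiplier ideals}, Michigan Math. J. 48 (2000), 137--156.

\bibitem[ELSV]{ELSV} L. Ein, R. Lazarsfeld, K. E. Smith and D. Varolin, \emph{Jumping coefficients of multiplier ideals}, Duke Math. J. 123 (2004), 469--506.

\bibitem[GL]{GL} Q. Guan and Z. Li, \emph{Cluster points of jumping coefficients and equisingularities of plurisubharmonic functions}, arXiv:1604.03406.

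\bibitem[JM]{JM} M. Jonsson and M. Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier 62 (2012), 2145--2209.

\bibitem[Ju]{Ju} P. Jucha, \emph{A remark on the dimension of the Bergman space of some Hartogs domains}, J. Geom. Anal. 22 (2012).

\bibitem[KS]{KS} D. Kim and H. Seo, \emph{Jumping numbers of analytic multiplier ideals (with an appendix by S. Boucksom)}, arXiv:1908.02474.

\bibitem[Mu]{Mu} T. Murayama, \emph{Relative vanishing theorems for $\QQ$-schemes}, arXiv:2101.10397.

\bibitem[NS]{NS} J. Novacoski and M. Spivakovsky, \emph{Reduction of local uniformization to the rank one case}, in: Valuation theory in interaction, Eur. Math. Soc., 2014.

\bibitem[PZ]{PZ} P. Pflug and W. Zwonek, \emph{$L^2_h$-functions in unbounded balanced domains}, J. Geom. Anal. 27 (2017).

\bibitem[Se]{Se} H. Seo, \emph{Cluster points of jumping numbers of toric plurisubharmonic functions}, arXiv:2008.12597.

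\bibitem[Te]{Te} M. Temkin, \emph{Functorial desingularization over $\QQ$: boundaries and the embedded case}, Israel J. Math. 224 (2018).

\end{thebibliography}

\end{document}
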